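\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\UW}{\operatorname{UW}}
\newcommand{\HC}{\operatorname{HC}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title[Urysohn width and Hausdorff content in Hilbert space]
{A dimension-free inequality between Urysohn width and Hausdorff content in Hilbert space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a compact subset of a Hilbert space, with Urysohn width $\UW_{n-1}(X)$ and Hausdorff content $\HC_n(X)$. It is known that $\UW_{n-1}(X)\le c(n)\HC_n(X)^{1/n}$ with $c(n)$ linear in $n$. In this paper we prove this inequality with an absolute constant, which depends neither on $n$ nor on the ambient dimension. This settles the Euclidean case of the problem of finding a dimension-free constant in the width--content inequality. We also obtain the optimal order of the constant in the corresponding local theorem for Hausdorff measure: if the part of $X$ in each ball of radius $R$ has at most $c^n$ times the volume of a flat $n$-ball of that radius, where $c>0$ is absolute, then $\UW_{n-1}(X)\le R$.
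\end{abstract}

\maketitle

\section{Introduction and statement of main results}

A guiding principle of metric geometry is that a space of small $n$-dimensional size is close to a space of dimension $n-1$. It underlies Gromov's systolic and filling radius inequalities \cite{Gr}. Closeness is measured by the \emph{Urysohn width} $\UW_k(X)$ of a compact metric space $X$. This is the infimum of the numbers $D$ for which $X$ has a finite open cover by sets of diameter at most $D$, with no point lying in more than $k+1$ of the sets. Size is measured either by the Hausdorff measure $\mathcal H^n$ or by the \emph{Hausdorff content}
$$\HC_m(X):=\inf\Big\{\sum_i r_i^m:\ X\subset\bigcup_i B(x_i,r_i)\Big\},\qquad m>0.$$
The content may be small even when the dimension of $X$ is much larger than $m$. The following forms of the principle are known:

\smallskip
a) if $\mathcal H^n(X)=0$, then $\UW_{n-1}(X)=0$ (Szpilrajn \cite{Sz});

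b) if $X\subset\R^N$, then $\UW_{n-1}(X)\le c(N)\HC_n(X)^{1/n}$, as one sees by pushing $X$ into the skeleton of a suitably translated cubical grid (\cite{FF}, \cite{Gr});

c) if all balls of radius $R$ in a closed Riemannian $n$-manifold $X$ have volume at most $(R/c(n))^n$, then $\UW_{n-1}(X)\le R$ (Guth \cite{Gu});

d) every compact metric space satisfies
\begin{equation}\label{wc}
\UW_{n-1}(X)\le c(n)\HC_n(X)^{1/n}
\end{equation}
(Liokumovich, Lishak, Nabutovsky and Rotman \cite{LLNR}; a short proof is due to Papasoglu \cite{P});

e) in a Banach space, \eqref{wc} can be realised by a homotopy whose trace has controlled content (Avvakumov and Nabutovsky \cite{AN}).
\smallskip

The first proofs of c) and d) gave constants growing at least exponentially in $n$. The best bound for \eqref{wc} that we know of is linear in $n$, and comes from the following result.

\smallskip
\noindent{\bf Theorem A} (Nabutovsky \cite{N}){\bf.} {\it Let $X$ be a compact metric space and $r>0$. If every ball $B$ of radius $r$ in $X$ satisfies $\HC_n(B)<(r/4n)^n$, then $\UW_{n-1}(X)\le 2r$.}
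\smallskip

On the other hand, the Euclidean unit $n$-ball has content at most $1$ and width between $1$ and $2$. This leads to the question \emph{whether \eqref{wc} holds with a constant independent of $n$}; for discussions of the constants see \cite{N,AN}. Since $\HC_n^{1/n}\le\sqrt n\,(\mathcal H^n)^{1/n}$, such a bound contains a width--volume inequality whose constant has the optimal order $\sqrt n$.

The question is already substantial for subsets of Euclidean space. The grid argument in b) gives a bounded constant when $N$ is comparable to $n$, but it deteriorates as $N/n$ grows. The argument behind Theorem A ignores $N$, but it lowers the dimension one step at a time and loses a factor $n$ overall. Minimal surfaces give a sharp bound for the filling radius of a Euclidean cycle in terms of its volume \cite{BS}, but that theorem concerns neither content nor the width of a general compact set.

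In this paper we answer the question for all subsets of Euclidean spaces and of Hilbert space. Throughout, $H$ is a real Hilbert space of finite or infinite dimension, and its subsets carry the induced distance. Our main result is the following.

\begin{theorem}\label{thm1}
There is an absolute constant $C$ such that, for every compact set $X\subset H$ and every real $m>0$,
$$\UW_{\lceil m\rceil-1}(X)\le C\,\HC_m(X)^{1/m}.$$
\end{theorem}

In particular, for any $D>C\HC_n(X)^{1/n}$ there is a continuous map of $X$ into a polyhedron of dimension at most $n-1$ in $H$ that moves no point by more than $D$; see Lemma \ref{lem move}.

For the proof, we cover $X$ efficiently by balls and split it into zones, according to how much content lies nearby. The $j$th zone is close to a set of $e^{O(jn)}$ points. The Johnson--Lindenstrauss lemma and Kirszbraun's theorem therefore allow us to cut it along a grid with only $O(jn)$ coordinates. A translation as in b) would have to avoid all points at which $n$ walls meet, and the expected number of such encounters is too large for this. We allow these defects to occur. We bend the walls randomly, in such a way that defects at separated places are almost pairwise independent. A second moment estimate then shows that the defects form small isolated clusters, and each cluster is removed by merging the cells around it.

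Theorem \ref{thm1} passes to spaces which threshold-embed into Hilbert space in the sense of \cite{DLP}. These include all spaces which embed bi-Lipschitzly.

\begin{corollary}\label{cor1}
Let $X$ be a compact metric space and $D\ge1$. Suppose that for each $\tau>0$ there is a $1$-Lipschitz map $f:X\to H$ with $|f(x)-f(y)|\ge\tau/D$ whenever $d(x,y)\ge\tau$. Then $\UW_{\lceil m\rceil-1}(X)\le CD\,\HC_m(X)^{1/m}$ for all $m>0$.
\end{corollary}

Next, we consider a local hypothesis as in c). Let $\omega_n$ be the volume of the unit ball of $\R^n$.

\begin{theorem}\label{thm2}
There is an absolute constant $c>0$ with the following property. Let $n\ge1$, $R>0$, and let $X\subset H$ be compact. If
$$\mathcal H^n\big(X\cap B(x,R)\big)\le\omega_n(cR)^n\qquad\text{for all }x\in H,$$
then $\UW_{n-1}(X)\le R$.
\end{theorem}

A flat $n$-ball shows that $c$ must be less than $1$. To prove this theorem we move $X$ along the logarithmic gradient of a sum of Gaussians of increasing variance, a continuous version of the mean shift of \cite{FH}. The pointwise computation behind Huisken's monotonicity formula \cite{Hu} controls all $n$-dimensional Jacobians of the flow.

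Both proofs use the Hilbert structure. We make no claim about \eqref{wc} in arbitrary metric spaces or about the intrinsic width of Riemannian manifolds. We also do not know whether Theorem \ref{thm2} holds with content in place of measure.

The remaining sections are arranged as follows. Section 2 collects the tools that we need. In Section 3 we construct the random grids and prove the gap estimate for their defects. In Section 4 we merge the cells and prove Theorem \ref{thm1} and Corollary \ref{cor1}. In the last section we construct the flow and prove Theorem \ref{thm2}.

\section{Preliminaries on widths, Lipschitz maps and grids}

We write $B(x,r)$ for the closed ball. For subsets of $H$, the balls in the definition of $\HC_m$ may have arbitrary centres in $H$; this can only decrease the content. For compact sets, finite covers by balls of positive radii suffice. The \emph{mesh} of a cover is the largest diameter of its members, and its \emph{multiplicity} is the largest number of members with a common point.

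\begin{lemma}\label{lem move}
Let $X\subset H$ be compact.

{\rm(i)} If $\Phi:X\to H$ is continuous and $|\Phi(x)-x|\le\delta$ on $X$, then $\UW_k(X)\le\UW_k(\Phi(X))+2\delta$.

{\rm(ii)} If $\UW_k(X)<D$, then there is a continuous map $\Phi$ of $X$ into a finite union of simplices of dimension at most $k$ in $H$ such that $|\Phi(x)-x|\le D$.
\end{lemma}

\begin{proof}
For (i), pull back an open cover of $\Phi(X)$. For (ii), take a cover $\{V_a\}$ of mesh at most $D$ and multiplicity at most $k+1$, points $y_a\in V_a$ and a subordinate partition of unity $\{\chi_a\}$, and set $\Phi=\sum_a\chi_ay_a$.
\end{proof}

By (ii) and Brouwer's theorem, the unit $n$-ball has $\UW_{n-1}\ge1$, as stated in the introduction.

We combine two classical results. By the Johnson--Lindenstrauss lemma \cite{JL}, a finite set $P\subset H$ embeds with distortion $2$ into a Euclidean space of dimension $O(\log\#P)$. By Kirszbraun's theorem \cite{Ki}, the embedding extends to the span of $P$, and hence to $H$, with the same Lipschitz constant. This gives the following statement.

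\begin{lemma}[\cite{JL,Ki}]\label{lem JL}
There is an absolute constant $C_0$ such that, for every nonempty finite $P\subset H$ and every positive integer $M\ge C_0\log\#P$, there is a $1$-Lipschitz map $F:H\to\R^M$ with $|F(p)-F(q)|\ge\frac12|p-q|$ for all $p,q\in P$.
\end{lemma}

We also use Gordon's bound for the operator norm of an $a\times b$ matrix $G$ with independent standard Gaussian entries (see \cite{DS}),
\begin{equation}\label{gordon}
\mathbb E\|G\|\le\sqrt a+\sqrt b,
\end{equation}
and the elementary estimates
\begin{equation}\label{elem}
\Big(\frac2{\sqrt n}\Big)^n\le\omega_n\le\Big(\frac5{\sqrt n}\Big)^n,\qquad \binom Nn\le\Big(\frac{eN}n\Big)^n .
\end{equation}

Where $t$ walls of a cubical grid meet, $2^t$ cubes meet. The next lemma reduces this number to $t+1$ by using the open stars of Freudenthal's triangulation \cite{Fr}.

\begin{lemma}\label{lem grid}
Let $M\ge1$ and $0<\delta<\frac14$. There is an open cover $\{O_v\}_{v\in\Z^M}$ of $\R^M$, with $O_v\subset v+[-2,2]^M$, such that each $y\in\R^M$ lies in at most $1+\#\{k:\dist(y_k,\Z)<\delta\}$ of the sets.
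\end{lemma}

\begin{proof}
Let $s:\R\to\R$ be the continuous function which equals $a$ on $[a+\delta,a+1-\delta]$ for each $a\in\Z$, and is affine on the remaining intervals. Then $|s(t)-t|\le1$. For $y\in\R^M$ write $z=(s(y_1),\dots,s(y_M))$, and let
$$O_v:=\Big\{y:\ \max_k(z_k-v_k)_++\max_k(v_k-z_k)_+<1\Big\}.$$
This set is open and lies in $v+[-2,2]^M$. Moreover $y\in O_{\lfloor z\rfloor}$, where integer parts are taken coordinatewise.

If $y\in O_v$ and $\tau=\max_k(v_k-z_k)_+$, then $\tau\in[0,1)$ and $v=\lfloor z+(\tau,\dots,\tau)\rfloor$. As $\tau$ runs through $[0,1)$, the $k$th coordinate of this vector changes at most once, and it does not change if $z_k\in\Z$. Finally, $z_k\in\Z$ unless $\dist(y_k,\Z)<\delta$.
\end{proof}

{\bf Notation:} The letters $C,C_0,C_1,\dots$ stand for absolute constants. All spaces $\R^M$ carry the Euclidean norm, and $\mathbb T=\R/\Z$.

\section{Random grids and a gap estimate for their defects}

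Fix an integer $K\ge1$ with $K\ge9C_0\log200$, and set
$$\Lambda:=200,\qquad \varepsilon:=K^{-3/2}\Lambda^{-5}.$$
In this section $n\ge1$ is an integer, and $X\subset H$ is a nonempty compact set covered by finitely many balls $B_i=B(x_i,r_i)$, $r_i>0$, with
\begin{equation}\label{small}
\sum_ir_i^n\le\varepsilon^n .
\end{equation}

We begin by sorting the balls. Put
$$\mu:=\sum_ir_i^n\delta_{x_i},\qquad\rho_j:=\Lambda^{-j},\qquad m_j:=(\varepsilon\Lambda^{-9j})^n,\qquad j\ge0.$$
Let $\ell(i)$ be the least $j\ge1$ for which $\mu(B(x_i,\rho_j))\ge m_j$. It exists because $r_i>0$. Let $J=\max_i\ell(i)$. By minimality, and by \eqref{small} when $j=1$, we have
\begin{equation}\label{light}
\mu\big(B(x_i,\rho_{j-1})\big)\le m_{j-1}\quad\text{and hence}\quad r_i\le\rho_j,\qquad 1\le j\le\ell(i).
\end{equation}

For $1\le j\le J$, let $P_j$ be a maximal subset of $\{x_i:\ell(i)=j\}$ whose points are at mutual distances greater than $2\rho_j$. Maximality and \eqref{light} give
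\begin{equation}\label{near}
\dist(x,P_{\ell(i)})\le3\rho_{\ell(i)},\qquad x\in B_i.
\end{equation}
The balls $B(p,\rho_j)$, $p\in P_j$, are disjoint and have mass at least $m_j$, so $\#P_j\le\Lambda^{9jn}$. Let $F_j:H\to\R^{M_j}$ be the map of Lemma \ref{lem JL} for $P_j$, with
$$M_j:=Kjn.$$
If $P_j$ is empty we set $F_j=0$ and $\dist(\cdot,P_j)=\infty$. By the triangle inequality,
\begin{equation}\label{sep}
|F_j(x)-F_j(y)|\ge\tfrac12|x-y|-21\rho_j\qquad\text{if }\dist(x,P_j),\ \dist(y,P_j)\le7\rho_j .
\end{equation}

We now define the grids. The coordinates are indexed by pairs $\alpha=(j,k)$, where $1\le j\le J$ and $0\le k\le M_j$. Let $A_j$ be the set of pairs whose first entry is at most $j$, so that
$$n\le N_j:=\#A_j\le2Kj^2n.$$
The unperturbed coordinates are
$$f_{j,0}(x):=\min\Big\{\frac{\dist(x,P_j)}{\rho_j},\,10\Big\},\qquad
\big(f_{j,1},\dots,f_{j,M_j}\big):=\frac{\sqrt{M_j}}{\rho_j}\,F_j .$$
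Let $\theta_\alpha$ be uniform on $[0,1]$, and let $g_{\alpha,l}$ be a standard Gaussian vector in $\R^{M_l}$, $1\le l\le J$. All these random variables are independent. With $\psi(t):=2\dist(t,\Z)\in[0,1]$, define
$$\varphi_\alpha(x):=\theta_\alpha+\sum_{l=1}^J2^{-l}\langle g_{\alpha,l},F_l(x)\rangle,\qquad
u_\alpha:=f_\alpha+\psi\circ\varphi_\alpha .$$
The perturbation resembles the random features of \cite{RR}. It matters that each $\varphi_\alpha$ involves all the maps $F_l$, so that coarse walls are also random at the finer scales.

Fix $0<\delta<\frac14$ with $\delta\le\min_ir_i$. The \emph{zones}, the \emph{wall counts} and the sets of \emph{defects} are
\begin{align*}
Z_j&:=\{x\in X:\ u_{j,0}(x)<5+\delta,\ \text{and }u_{l,0}(x)>5-\delta\text{ for all }l<j\},\\
T_j(x)&:=\#\{\alpha\in A_j:\ \dist(u_\alpha(x),\Z)<\delta\},\\
E_j&:=\{x\in Z_j:\ T_j(x)\ge n\}.
\end{align*}

\begin{lemma}\label{lem zone}
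The zones form an open cover of $X$. If $x\in Z_j\cap B_i$, then $\ell(i)\ge j$, $\dist(x,P_j)\le6\rho_j$ and $\dist(x_i,P_j)\le7\rho_j$.
\end{lemma}

\begin{proof}
The zones are relatively open because the $u_\alpha$ are continuous. If $x\in X\cap B_i$, then $u_{\ell(i),0}(x)\le4$ by \eqref{near}. Hence there is a least $j$ with $u_{j,0}(x)<5+\delta$, and $x$ lies in that zone. The same inequality shows that $x\notin Z_j$ for $j>\ell(i)$. If $x\in Z_j$, then $f_{j,0}(x)<6$, and the last assertion follows from \eqref{light}.
\end{proof}

\begin{lemma}\label{lem lip}
With probability at least $\frac34$, for every $j$ the map $(u_\alpha)_{\alpha\in A_j}:H\to\R^{N_j}$ has Lipschitz constant at most
$$L_j:=3j\sqrt{Kn}\,\Lambda^j.$$
\end{lemma}

\begin{proof}
The Lipschitz constant of $(f_\alpha)_{\alpha\in A_j}$ is at most
$$\Big(\sum_{l\le j}\frac{M_l+1}{\rho_l^2}\Big)^{1/2}\le\sqrt{N_j}\,\Lambda^j\le2j\sqrt{Kn}\,\Lambda^j.$$
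Let $G_{j,l}$ be the $N_j\times M_l$ matrix with rows $g_{\alpha,l}$, $\alpha\in A_j$. The Lipschitz constant of $(\psi\circ\varphi_\alpha)_{\alpha\in A_j}$ is at most $Y_j:=2\sum_l2^{-l}\|G_{j,l}\|$. By \eqref{gordon},
$$\mathbb EY_j\le2\sqrt{N_j}+2\sqrt{Kn}\sum_{l\ge1}2^{-l}\sqrt l\le8j\sqrt{Kn}.$$
Thus $Y_j>j\sqrt{Kn}\,\Lambda^j$ has probability at most $8\Lambda^{-j}$, and these probabilities add up to less than $\frac14$.
\end{proof}

Let $\Omega_{j,i}$ be the event that there is a set $I\subset A_j$ with $\#I=n$ and
\begin{equation}\label{event}
\dist\big((u_\alpha(x_i))_{\alpha\in I},\,\Z^I\big)\le2L_jr_i .
\end{equation}

\begin{lemma}\label{lem pair}
If $|F_j(x_i)-F_j(x_{i'})|\ge\rho_j$, then
$$\mathbb P(\Omega_{j,i}\cap\Omega_{j,i'})\le(K^3\Lambda^{8j})^n\,r_i^n\,r_{i'}^n .$$
\end{lemma}

\begin{proof}
Write $x=x_i$ and $y=x_{i'}$, and fix $\alpha$. Modulo $1$, the variable $\varphi_\alpha(x)$ is uniform and independent of $\varphi_\alpha(y)-\varphi_\alpha(x)$. This difference is a centred Gaussian variable with standard deviation
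$$\sigma\ge2^{-j}|F_j(x)-F_j(y)|\ge(2\Lambda)^{-j}.$$
The periodisation of a unimodal probability density is at most $1$ plus the maximum of that density. Hence $(\varphi_\alpha(x),\varphi_\alpha(y))$ has a density on $\mathbb T^2$ bounded by $1+\sigma^{-1}\le\Lambda^{2j}$. For each constant $a$, the map $t\mapsto a+\psi(t)$ preserves Lebesgue measure on $\mathbb T$. Therefore $u_\alpha(x)$ and $u_\alpha(y)$ are uniform on $\mathbb T$, and their joint density on $\mathbb T^2$ is at most $\Lambda^{2j}$.

These pairs are independent for different $\alpha$. So, for sets $I,I'$ of size $n$, the vector $\big((u_\alpha(x))_{\alpha\in I},(u_\alpha(y))_{\alpha\in I'}\big)$ has density at most $\Lambda^{2jn}$ on $\mathbb T^{2n}$. Condition \eqref{event} describes a subset of $\mathbb T^n$ of measure at most $\omega_n(2L_jr_i)^n$. Summing over $I$ and $I'$, we obtain
$$\mathbb P(\Omega_{j,i}\cap\Omega_{j,i'})\le\Lambda^{2jn}\Big[\binom{N_j}n\omega_n(2L_j)^n\Big]^2r_i^nr_{i'}^n .$$
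By \eqref{elem}, the expression in brackets is at most
$$\big(60e\,K^{3/2}j^3\Lambda^j\big)^n\le\big(K^{3/2}\Lambda^{3j}\big)^n,$$
since $60e\le\Lambda$ and $j^3\le\Lambda^j$. This proves the lemma.
\end{proof}

We can now prove the gap estimate.

\begin{proposition}\label{prop gap}
There is a choice of the $\theta_\alpha$ and $g_{\alpha,l}$ such that, for every $j$, no two points $x,y\in E_j$ satisfy
\begin{equation}\label{gap}
46\rho_j\le|x-y|\le100\rho_j .
\end{equation}
\end{proposition}

\begin{proof}
Call a pair $(i,i')$ \emph{$j$-admissible} if
$$\ell(i)\ge j,\qquad|x_i-x_{i'}|\le\rho_{j-1},\qquad|F_j(x_i)-F_j(x_{i'})|\ge\rho_j .$$
This notion does not depend on the random variables. By \eqref{small} and \eqref{light}, the sum of $r_i^nr_{i'}^n$ over the $j$-admissible pairs is at most $\varepsilon^nm_{j-1}$. By Lemma \ref{lem pair}, the probability that $\Omega_{j,i}\cap\Omega_{j,i'}$ occurs for some $j$-admissible pair is at most
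$$\big(K^3\Lambda^{8j}\,\varepsilon^2\Lambda^{9-9j}\big)^n=\Lambda^{-(j+1)n}.$$
The sum over $j$ is less than $\frac14$. We may therefore fix an outcome for which none of these events occurs and the conclusion of Lemma \ref{lem lip} holds.

Suppose that $x,y\in E_j$ satisfy \eqref{gap}, and choose balls $B_i\ni x$ and $B_{i'}\ni y$. By Lemma \ref{lem zone} and \eqref{light}, we have $\ell(i),\ell(i')\ge j$, both radii are at most $\rho_j$, and both centres lie within $7\rho_j$ of $P_j$. Consequently
$$44\rho_j\le|x_i-x_{i'}|\le102\rho_j\le\rho_{j-1},$$
and \eqref{sep} shows that $(i,i')$ is $j$-admissible.

Since $T_j(x)\ge n$, there is $I\subset A_j$ with $\#I=n$ such that $(u_\alpha(x))_{\alpha\in I}$ lies within $\delta\sqrt n\le L_jr_i$ of $\Z^I$. The Lipschitz bound then gives \eqref{event}, so $\Omega_{j,i}$ occurs. In the same way $\Omega_{j,i'}$ occurs. This contradicts the choice of the outcome.
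\end{proof}

\section{Merging of cells and the proof of Theorem \ref{thm1}}

\begin{proposition}\label{prop main}
If a compact set $X\subset H$ is covered by finitely many balls satisfying \eqref{small}, then $\UW_{n-1}(X)\le1$.
\end{proposition}

\begin{proof}
We keep the notation of Section 3 and fix an outcome as in Proposition \ref{prop gap}. Apply Lemma \ref{lem grid} in each $\R^{M_j}$. A \emph{cell of level $j$} is a nonempty set of the form
$$\big\{x\in Z_j:\ (u_{j,1}(x),\dots,u_{j,M_j}(x))\in O_v\big\},\qquad v\in\Z^{M_j}.$$
Cells with different labels $(j,v)$ are regarded as different. They form a finite open cover of $X$.

If $x,y$ lie in one cell of level $j$, then $|u_{j,k}(x)-u_{j,k}(y)|\le4$ for $k\ge1$. Hence $|f_{j,k}(x)-f_{j,k}(y)|\le5$ for $k\ge1$, and so $|F_j(x)-F_j(y)|\le5\rho_j$. By Lemma \ref{lem zone} and \eqref{sep},
\begin{equation}\label{cell}
\text{every cell of level $j$ has diameter at most }52\rho_j .
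\end{equation}

We say that two cells are \emph{joined at level $j$} if both have level at least $j$ and they contain a common point of $E_j$. Consider the equivalence relation generated by all joins, and let $\mathcal V$ consist of the unions of its classes. Then $\mathcal V$ is a finite open cover of $X$.

\smallskip
\emph{The multiplicity of $\mathcal V$ is at most $n$.}
Fix $x\in X$, and let $j_1<\dots<j_s$ be the indices of the zones containing $x$. Let $t_j$ be the number of $k\in\{0,\dots,M_j\}$ with $\dist(u_{j,k}(x),\Z)<\delta$, so that $T_j(x)=t_1+\dots+t_j$. By Lemma \ref{lem grid}, $x$ lies in at most $1+t_{j_s}$ cells of level $j_s$.

If $a<s$, then $x\in Z_{j_a}\cap Z_{j_s}$ forces $|u_{j_a,0}(x)-5|<\delta$. Thus $k=0$ is counted in $t_{j_a}$, and Lemma \ref{lem grid} shows that $x$ lies in at most $t_{j_a}$ cells of level $j_a$. It follows that $x$ lies in at most $T_{j_a}(x)$ cells of level at most $j_a$ when $a<s$, and in at most $T_{j_s}(x)+1$ cells altogether.

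If $x$ belongs to no $E_j$, then $T_{j_s}(x)\le n-1$ and we are done. Otherwise let $a$ be least with $x\in E_{j_a}$. The cells of level at least $j_a$ which contain $x$ are all joined, so they lie in one class. If $a=1$, no other cell contains $x$. If $a>1$, at most $T_{j_{a-1}}(x)$ other cells do, and this number is at most $n-1$ because $x\in Z_{j_{a-1}}\setminus E_{j_{a-1}}$. In both cases $x$ lies in at most $n$ members of $\mathcal V$.

\smallskip
\emph{The mesh of $\mathcal V$ is at most $1$.}
On the cells of level at least $j$, consider the equivalence relation generated by the joins at levels at least $j$. Call the union of a class a \emph{$j$-cluster}. We show by downward induction that every $j$-cluster has diameter at most $150\rho_j$. For $j=J+1$ there is nothing to prove.

Assume the claim for $j+1$. By a \emph{block} we mean a cell of level $j$ or a $(j+1)$-cluster. By \eqref{cell} and the induction hypothesis, blocks have diameter at most $52\rho_j$. Let $x,y$ lie in one $j$-cluster but not in one block. Then there are blocks $Q_0\ni x,\ Q_1,\dots,\ Q_q\ni y$ and points
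$$y_a\in E_j\cap Q_{a-1}\cap Q_a,\qquad1\le a\le q.$$
We have $|y_a-y_{a+1}|\le52\rho_j$. If $|y_1-y_a|<46\rho_j$, then $|y_1-y_{a+1}|<98\rho_j$, and Proposition \ref{prop gap} improves this to $|y_1-y_{a+1}|<46\rho_j$. Therefore $|y_1-y_q|<46\rho_j$, and
$$|x-y|\le(52+46+52)\rho_j=150\rho_j .$$
This completes the induction. The members of $\mathcal V$ are the $1$-clusters, and $150\rho_1<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $n=\lceil m\rceil$ and $h>\HC_m(X)^{1/m}$. Cover $X$ by finitely many balls with $\sum_ir_i^m\le h^m$. Since $m\le n$, we also have $\sum_ir_i^n\le h^n$. Proposition \ref{prop main}, applied after a dilation by $\varepsilon/h$, gives $\UW_{n-1}(X)\le h/\varepsilon$. The theorem follows with $C=1/\varepsilon$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
Let $C$ be the constant of Theorem \ref{thm1}, let $\tau>CD\HC_m(X)^{1/m}$, and take the corresponding map $f$. Since $f$ does not increase content, $f(X)$ has a finite open cover of multiplicity at most $\lceil m\rceil$ and mesh less than $\tau/D$. Its preimage is a cover of $X$ with the same bound on the multiplicity and with mesh at most $\tau$.
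\end{proof}

\section{A Gaussian flow and the proof of Theorem \ref{thm2}}

It is convenient to use the unnormalised spherical measure. Let $S_\delta(A)$ be the infimum of $\sum_ir_i^n$ over the covers of $A$ by open balls of radii $r_i\le\delta$, and let $S(A)=\sup_{\delta>0}S_\delta(A)$. Then
\begin{equation}\label{compare}
\HC_n(A)\le S(A)\le2^n\omega_n^{-1}\mathcal H^n(A).
\end{equation}

We first record the covering argument of Douady and Oesterl\'e \cite{DO}, keeping track of the constant. Write $\sigma_1(x)\ge\sigma_2(x)\ge\cdots$ for the singular values of $D\Phi(x)$.

\begin{lemma}\label{lem DO}
Let $N\ge n$ and $\lambda>0$, let $\Phi:\R^N\to\R^N$ be smooth, and let $X\subset\R^N$ be compact. If $\sigma_1\cdots\sigma_n\le\lambda^n$ on $X$, then $S(\Phi(A))\le(48\lambda)^nS(A)$ for all $A\subset X$.
\end{lemma}

\begin{proof}
Choose $\tau>0$ so small that the numbers $b_k=\max\{\sigma_k(x),\tau\}$ satisfy $b_1\cdots b_n\le2\lambda^n$ for all $x\in X$. Let $B$ be the unit ball. For all sufficiently small $r$, uniformly in $x\in X$,
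$$\Phi(B(x,r))\subset\Phi(x)+r\big(D\Phi(x)B+\tau B\big).$$
Let $\mathcal E$ be the $n$-dimensional ellipsoid with semi-axes $b_1,\dots,b_n$ along the first $n$ principal axes of $D\Phi(x)B$. Every point of $D\Phi(x)B+\tau B$ is within $2b_n$ of $\mathcal E$. A maximal $b_n$-separated subset of $\mathcal E$ has at most $3^nb_1\cdots b_n/b_n^n$ points, because the open $n$-balls of radius $b_n/2$ around them are disjoint and lie in $\frac32\mathcal E$. Thus $\Phi(B(x,r))$ is covered by open balls of radius $4b_nr$, and the $n$th powers of their radii add up to at most $2(12\lambda r)^n$.

A ball of radius $r$ which meets $A$ lies in a ball of radius $2r$ centred in $A$. Applying the above to fine covers of $A$ gives $S(\Phi(A))\le2(24\lambda)^nS(A)$.
\end{proof}

\begin{proposition}\label{prop flow}
There is an absolute constant $\varepsilon_1>0$ with the following property. Let $N\ge n$, and let $X\subset\R^N$ be compact with $S(X\cap B(x,1))\le\varepsilon_1^n$ for all $x$. Then there is a smooth map $\Phi:\R^N\to\R^N$ such that
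$$|\Phi(x)-x|\le\tfrac14\quad(x\in\R^N),\qquad S(\Phi(A))\le2^{-n}S(A)\quad(A\subset X).$$
\end{proposition}

\begin{proof}
Put $\eta=2\varepsilon_1$. Cover $X$ by finitely many open balls, with centres $x_i$ and radii $0<r_i\le\frac18$, such that $\sum_ir_i^n\le S_{1/8}(X)+\varepsilon_1^n$. The balls with centres in $B(x,\frac12)$ may be replaced by any cover of $X\cap B(x,1)$. Comparing the two sums, we get
\begin{equation}\label{local}
\sum_{i:\ |x_i-x|\le1/2}r_i^n\le2\varepsilon_1^n\le\eta^n,\qquad x\in\R^N.
\end{equation}
In particular $r_i\le\eta$.

For an $n$-plane $\Pi$, let $\Delta_\Pi$ denote the trace of the Hessian over $\Pi$. The kernel
$$h(z,t):=t^{-n/2}e^{-n|z|^2/(2t)}$$
satisfies $\partial_th-\frac1{2n}\Delta_\Pi h=\frac n{2t^2}|z^\perp|^2h\ge0$, where $z^\perp$ is the component of $z$ normal to $\Pi$. Fix a smooth radial function $0\le\chi\le1$, equal to $1$ on $B(0,\frac14)$ and supported in $B(0,\frac12)$, with $|\nabla\chi|+\|\nabla^2\chi\|\le C$. For $0<t\le1$, the terms of $(\partial_t-\frac1{2n}\Delta_\Pi)(\chi h)$ in which $\chi$ is differentiated are supported in $\frac14\le|z|\le\frac12$. There they are bounded by $Ct^{-1}h\le C(t^{-3/2}e^{-1/(32t)})^n$. Hence
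\begin{equation}\label{error}
\Big(\partial_t-\frac1{2n}\Delta_\Pi\Big)(\chi h)\ge-C_1^n\,\mathbf 1_{\{|z|\le1/2\}},\qquad0<t\le1.
\end{equation}

Let $t_0\in(0,\frac12]$ be a small absolute constant, to be fixed below, and assume that $\eta^2\le t_0$. For $0\le t\le t_0$ define
$$w(x,t):=\eta^n(1+C_1^nt)+\sum_ir_i^n\,\chi(x-x_i)\,h(x-x_i,t+r_i^2).$$
This function is smooth and positive, and $\nabla w$ has compact support. By \eqref{local} and \eqref{error},
\begin{equation}\label{super}
\partial_tw\ge\frac1{2n}\Delta_\Pi w\qquad\text{for every $n$-plane }\Pi.
\end{equation}
Moreover,
\begin{equation}\label{ends}
w(\cdot,0)\ge e^{-n/2}\ \text{ on }X,\qquad w(\cdot,t_0)\le\eta^n\big(1+C_1^n+t_0^{-n/2}\big)\ \text{ on }\R^N.
\end{equation}
Let $\Phi_t$ be the flow of $\dot x=\frac1{2n}\nabla\log w(x,t)$ with $\Phi_0=\mathrm{id}$, and set $\Phi=\Phi_{t_0}$.

We first bound the displacement. The function $\gamma(s):=\sqrt{s^{-1}\log(e/s)}$ is decreasing, integrable and at least $1$ on $(0,1]$. Take $t_0$ so small that $s\gamma(s)\le\frac14$ for $s\le2t_0$, and consider such an $s$. For $|z|\le s\gamma(s)$ we have $\chi=1$, $\nabla\chi=0$ and $|\nabla h(z,s)|\le n\gamma(s)h(z,s)$. For $|z|\ge s\gamma(s)$, both $h$ and $|z|h$ decrease with $|z|$, and $h=e^{-n/2}$ at $|z|=s\gamma(s)$. Hence $h\le1$ and $|\nabla h|\le n\gamma(s)$ there. In both cases
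$$|\nabla(\chi h)(z,s)|\le Cn\gamma(s)\big(\mathbf 1_{\{|z|\le1/2\}}+\chi(z)h(z,s)\big).$$
Summing with $s=t+r_i^2$ and using \eqref{local}, we find $|\nabla w|\le Cn\gamma(t)w$. Thus $|\Phi(x)-x|\le C\int_0^{t_0}\gamma(t)\,dt$. We now fix $t_0$ so that this is at most $\frac14$.

Next we bound the Jacobians. Fix $x\in X$ and an orthonormal $n$-frame. Let $V(t)$ be the $n$-volume of the parallelepiped spanned by its image under $D\Phi_t(x)$, and let $\Pi_t$ be the plane of that image. By \eqref{super},
$$\frac d{dt}\log V=\frac1{2n}\Delta_{\Pi_t}\log w\le\frac{\Delta_{\Pi_t}w}{2nw}\le\frac{\partial_tw}w\le\frac d{dt}\log w(\Phi_t(x),t).$$
The last step holds because the velocity is a nonnegative multiple of $\nabla w$. Integrating and using \eqref{ends}, we obtain $\sigma_1\cdots\sigma_n\le(C_2\eta)^n$ on $X$. By Lemma \ref{lem DO}, it suffices to choose $\varepsilon_1$ so that $\eta^2\le t_0$ and $48C_2\eta\le\frac12$.
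\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Take $c=\varepsilon_1/4$. By scaling we may assume that $R=2$, and by enlarging $H$ that $\dim H\ge n$. Since $X$ is compact, there is an orthogonal projection $\pi$ onto a subspace $\R^N$, $N\ge n$, which moves the points of $X$ by at most $\frac12$. Let $X_0=\pi(X)$. Then $X_0\cap B(x,1)\subset\pi(X\cap B(x,2))$, and \eqref{compare} gives the case $k=0$ of
\begin{equation}\label{ind}
S\big(X_k\cap B(x,2^{-k})\big)\le(2^{-k}\varepsilon_1)^n,\qquad x\in\R^N.
\end{equation}
In particular $S(X_0)<\infty$.

Given \eqref{ind}, Proposition \ref{prop flow} at scale $2^{-k}$ provides a map $\Psi_k$ which moves points by at most $2^{-k-2}$ and satisfies $S(\Psi_k(A))\le2^{-n}S(A)$ for $A\subset X_k$. Let $X_{k+1}=\Psi_k(X_k)$. Since
$$X_{k+1}\cap B(x,2^{-k-1})\subset\Psi_k\big(X_k\cap B(x,2^{-k})\big),$$
\eqref{ind} holds for $k+1$.

The composite map $X\to X_k$ moves points by at most $1$, and $\HC_n(X_k)\le S(X_k)\le2^{-kn}S(X_0)$. By Lemma \ref{lem move} and Theorem \ref{thm1},
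$$\UW_{n-1}(X)\le2+C\,2^{-k}S(X_0)^{1/n}.$$
Letting $k\to\infty$ gives $\UW_{n-1}(X)\le2=R$.
\end{proof}

\end{document}
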